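\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\kbar{\overline{k}}
\def\PP{\mathbb{P}}
\def\RR{\mathbb{R}}

\begin{document}
\title[The Subspace Theorem for algebraic points]{A short proof of the Subspace Theorem for algebraic points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Levin's versions of the Schmidt Subspace Theorem for algebraic points: the sharp inequality for quadratic points in the plane, and the inequality conjectured by Schlickewei. The argument is the same in every degree and dimension, and the classical Subspace Theorem is the only approximation theorem it uses. Its main step is an elementary recursion, which reproves a recent Nochka-type inequality of Ru and Wang.
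\end{abstract}

\maketitle

\section{Introduction}

Roth's theorem \cite{Roth} says that an algebraic number cannot be approximated by rationals to any exponent greater than $2$. Wirsing \cite{Wir} allowed the approximating numbers to have degree at most $\delta$, and obtained the exponent $2\delta$. Schmidt \cite{Sch} passed instead to higher dimension. To state his theorem, in the form extended by Schlickewei \cite{Schl}, let $H\subset\PP^n$ be a hypersurface over a number field $k$, given by a form $f$ of degree $d$. For a place $v$ of $k$, put
\[
\lambda_{H,v}(P)=\lambda_{f,v}(P)=\log\frac{\|P\|_v^d}{|f(P)|_v},\qquad \|(x_0,\ldots,x_n)\|_v=\max_i|x_i|_v.
\]
Throughout, $S$ is a nonempty finite set of places of $k$ and $h$ is the absolute logarithmic height.

\begin{theorem}[The Subspace Theorem; see {\cite[Ch.~7]{BG}}]
\label{sub}
For each $v\in S$, let $l_{0,v},\ldots,l_{n,v}\in k[x_0,\ldots,x_n]$ be independent linear forms. Let $\epsilon>0$. Then
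\[
\sum_{v\in S}\sum_{i=0}^n\lambda_{l_{i,v},v}(P)\leq(n+1+\epsilon)h(P)
\]
for all $P\in\PP^n(k)$ outside a finite union of hyperplanes over $k$.
\end{theorem}

Levin \cite{Lev} combined the two directions. For an algebraic point $P\notin H$, write
\[
m_{H,v}(P)=m_{f,v}(P)=\sum_{\substack{w\in M_{k(P)}\\ w\mid v}}\lambda_{H,w}(P),\qquad m_{H,S}(P)=\sum_{v\in S}m_{H,v}(P).
\]
His main result on quadratic points is the following \cite[Theorems 1.4, 1.5 and 6.3]{Lev}.

\begin{theorem}[Levin]
\label{levin}
Let $L_1,\ldots,L_q\subset\PP^2$ be lines over $k$ in general position and let $\epsilon>0$. All but finitely many $P\in\PP^2(\kbar)\setminus\bigcup_iL_i$ with $[k(P):k]\leq2$ satisfy
\[
\sum_{i=1}^qm_{L_i,S}(P)<(8+\epsilon)h(P).
\]
Outside a finite union of lines that depends only on $L_1,\ldots,L_q$, the constant $8$ may be replaced by $\frac{15}{2}$.
\end{theorem}

Our purpose is to give a simple proof of this theorem. The proof makes no use of the degree or the dimension being $2$, so we give it in general. A \emph{vertex} of a family of hyperplanes in general position in $\PP^n$ is a point where $n$ of them meet.

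\begin{theorem}
\label{main}
Let $H_1,\ldots,H_q\subset\PP^n$ be hyperplanes over $k$ in general position, and let $Z$ be the union of the lines joining two vertices. Let $\delta\geq1$ be an integer and let $\epsilon>0$.
\begin{enumerate}[\rm(a)]
\item All but finitely many $P\in\PP^n(\kbar)\setminus\bigcup_iH_i$ with $[k(P):k]\leq\delta$ satisfy
\[
\sum_{i=1}^qm_{H_i,S}(P)<(2\delta n+\epsilon)h(P).
\]
\item If $\delta\geq2$, then for points outside $Z$ the constant $2\delta n$ may be replaced by $2\delta n-1$.
\end{enumerate}
\end{theorem}

For $\delta=n=2$ this is Theorem \ref{levin}, with $7$ in place of $\frac{15}{2}$. Part (a) was conjectured by Ru \cite{Ru}, and its constant is best possible \cite[\S7]{Lev}. The same method treats hypersurfaces that vary with the place.

\begin{theorem}
\label{gen}
Let $X\subset\PP^N$ be a projective variety over $k$ of dimension $n\geq1$, and let $m\geq n$. For each $v\in S$, let $H_{0,v},\ldots,H_{m,v}$ be hypersurfaces over $k$ with no common point on $X$. Let $\delta\geq1$ be an integer and let $\epsilon>0$. Then all but finitely many $P\in X(\kbar)\setminus\bigcup_{i,v}H_{i,v}$ with $[k(P):k]\leq\delta$ satisfy
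\[
\sum_{v\in S}\sum_{i=0}^m\frac{m_{H_{i,v},v}(P)}{\deg H_{i,v}}<(C+\epsilon)h(P),\qquad C=\max_{1\leq r\leq\delta n}(r+1)(\delta m-r+1).
\]
\end{theorem}

Levin's other main result \cite[Theorem 1.7]{Lev}, which settled a conjecture of Schlickewei \cite{Schl2}, is the case $m=n$ with the constant $M^2(M-1)/(2M-3)$, where $M=\delta n\geq2$. In that case $C=\lfloor(M+2)^2/4\rfloor$. The two constants agree for $M=2,3$. For $M\geq4$ ours is smaller, since
\[
4M^2(M-1)-(M+2)^2(2M-3)=(M-2)(2M^2-5M-6)>0.
\]

We turn to earlier work. Following Stoll's method in Nevanlinna theory, Ru and J.~T.-Y.~Wang \cite{RJW} converted points of degree $\delta$ into rational points on a symmetric power. Levin does the same, and so do we. The difficulty is that the resulting divisors are only in subgeneral position on subvarieties of the symmetric power. To prove Theorem \ref{levin}, Levin examines the hyperplane sections of $\operatorname{Sym}^2\PP^2\subset\PP^5$, and then the surfaces cut out by two hyperplanes. The surfaces fall into several cases, which require the filtrations of Corvaja and Zannier \cite{CZ} and explicit blow-ups of the plane. For curves he analyzes singularities and applies a theorem of Song and Tucker \cite{ST}, which rests on Vojta's inequality for arithmetic discriminants.

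Subgeneral position has since been studied for its own sake. Divisors are in \emph{$m$-subgeneral position} if no $m+1$ of them meet. On a variety of dimension $n$, Quang \cite{Quang} obtained the constant $(m-n+1)(n+1)$. Heier and Levin \cite{HL} obtained $\frac32(2m-n+1)$ under a B\'ezout hypothesis. Zhao \cite{Zhao} combined results of this kind with symmetric powers to improve Levin's general constant, and Theorem \ref{gen} is what Quang's bound gives in this way. The optimal constant was found very recently by Ru and Z.~Wang \cite{RW}.

\begin{theorem}[Ru--Wang]
\label{ruwang}
Let $A$ be an ample divisor on a projective variety $X$ over $k$ of dimension $n\geq1$. Let $D_i\sim d_iA$, $1\leq i\leq q$, be effective Cartier divisors over $k$ in $m$-subgeneral position, where $q>m$. Let $\epsilon>0$. Then
\[
\sum_{i=1}^q\frac{m_{D_i,S}(P)}{d_i}\leq(2m-n+1+\epsilon)h_A(P)+O(1)
\]
for all $P\in X(k)$ outside a proper Zariski-closed subset.
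\end{theorem}

Inserting this theorem into Levin's reduction \cite[Theorem 4.1]{Lev} also yields Theorem \ref{main}(a), although we have not seen this recorded. That route leaves the whole difficulty inside Theorem \ref{ruwang}, so we do not use the theorem. We prove it afresh for coordinate hyperplanes, the case to which Ru and Wang reduce it.

Our proof shares with theirs the Hilbert weights of Evertse and Ferretti \cite{EF1,EF2}, the use of subadditivity and truncation, and the splitting into a main term and an excess \cite{RW,RW2}. It replaces both of their substantial steps. Their first step \cite[Lemma 2.1]{RW} bounds increments of Hilbert weights by means of initial ideals and a decomposition of the standard monomials into cones. We need only one special case, which follows from a single basis exchange. Their second step \cite[Proposition 2.4]{RW} constructs Nochka-type weights by solving an extremal problem for an $\ell^p$-norm. We construct no such weights. Instead we add up the contributions of the places one at a time, subtracting the $(m+1)$st largest coordinate after each addition. This operation is known in computer science as the merging rule \cite{ACH} for the frequent-items algorithm of Misra and Gries \cite{MG}.

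The paper is arranged as follows. Section \ref{sback} fixes notation. Section \ref{scoord} contains the main argument, which concerns rational points. Section \ref{snorm} passes from algebraic points to rational points by taking norms. Theorem \ref{gen} is deduced in Section \ref{sgen} and Theorem \ref{main} in Section \ref{smain}, where an observation about the line through two vertices replaces the study of plane curves. The last section says what remains open.

\section{Background Material}
\label{sback}

Let $M_k$ be the set of places of $k$. If $v\in M_k$ lies above $p\leq\infty$, we normalize $|\cdot|_v$ to restrict to $|\cdot|_p^{[k_v:\mathbb{Q}_p]/[k:\mathbb{Q}]}$ on $\mathbb{Q}$, and we fix an extension of it to $\kbar$. If $P$ has degree $\delta$ over $k$ and conjugates $P_1,\ldots,P_\delta$, written with conjugate coordinates, then
\begin{equation}
\label{conj}
m_{f,v}(P)=\frac1\delta\sum_{j=1}^\delta\lambda_{f,v}(P_j),\qquad h(P)=\frac1\delta\sum_{v\in M_k}\sum_{j=1}^\delta\log\|P_j\|_v.
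\end{equation}

We use the following standard facts \cite[Ch.~1--2]{BG}. Each $\lambda_{f,v}$ is bounded below, and $m_{H,S}\leq(\deg H)h+O(1)$. There are only finitely many points of bounded height and degree (Northcott). If $g_1,\ldots,g_p$ are forms over $k$ of degree $d$ with no common zero on a closed set $X$, then by the Nullstellensatz
\begin{equation}
\label{null}
\log\max_i|g_i(P)|_v=d\log\|P\|_v+O(1),\qquad P\in X(\kbar),
\end{equation}
and the error term is zero for all but finitely many $v$. For forms of multidegree $(d,\ldots,d)$ on $X^\delta$, the same holds with main term $d\sum_j\log\|P_j\|_v$. Common zeros are always taken over $\kbar$.

For $c=(c(1),\ldots,c(q))\in\RR_{\geq0}^q$, we write $|c|$ for the sum of the coordinates and $\max c$ for the largest one. For $t\geq0$, the vector $(c-t)^+$ has coordinates $\max(c(i)-t,0)$. Vectors are compared coordinatewise, and $1_J$ is the indicator vector of $J\subset\{1,\ldots,q\}$.

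Let $y_1,\ldots,y_q$ be the coordinates on $\PP^{q-1}$. We call an infinite sequence of distinct points $Q\in\PP^{q-1}(k)$ \emph{generic} if it has two properties:
\begin{enumerate}[(i)]
\item every form over k vanishes at all of its terms or at only finitely many;
\item the limit $b_v(i)=\lim\lambda_{y_i,v}(Q)/h(Q)$ exists for every $v\in S$ and every $y_i$ that does not vanish on the whole sequence.
\end{enumerate}
If $y_i$ vanishes on the whole sequence, we set $b_v(i)=0$. We call the $b_v$ the \emph{proximity vectors} of the sequence. We have $\lambda_{y_i,v}\geq0$, and $\sum_{v\in M_k}\lambda_{y_i,v}=h$ by the product formula. Hence $b_v\in\RR_{\geq0}^q$ and
\begin{equation}
\label{first}
\sum_{v\in S}b_v(i)\leq1\qquad\text{for every }i.
\end{equation}
By (i), the Zariski closure of a generic sequence has positive dimension, and its homogeneous coordinate ring over $k$ is a domain.

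Every infinite subset of $\PP^{q-1}(k)$ contains a generic sequence. Indeed, an infinite subset whose closure is minimal satisfies (i). The ratios in (ii) lie in $[0,1]$, so they converge along a subsequence.

\section{Schmidt's theorem for coordinate hyperplanes in subgeneral position}
\label{scoord}

Fix a generic sequence in $\PP^{q-1}(k)$, with closure $Y$ of dimension $r$ and proximity vectors $b_v$. Call $J\subset\{1,\ldots,q\}$ \emph{free} if the $y_i$, $i\in J$, have no common zero on $Y$. A free set has at least $r+1$ elements.

\begin{theorem}
\label{coord}
The proximity vectors satisfy the following inequalities.
\begin{enumerate}[\rm(a)]
\item $\sum_{v\in S}\max b_v\leq r+1$.
\item If $J_v$ is a free set of $m+1$ elements for each $v\in S$, then
\[
\sum_{v\in S}\sum_{i\in J_v}b_v(i)\leq(m-r+1)(r+1).
\]
\item If $I\subset\{1,\ldots,q\}$ has more than $m$ elements and all of its $(m+1)$-element subsets are free, then
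\[
\sum_{v\in S}\sum_{i\in I}b_v(i)\leq2m-r+1.
\]
\end{enumerate}
\end{theorem}

The three parts are forms of the theorems of Evertse--Ferretti \cite{EF2}, Quang \cite{Quang} and Ru--Wang \cite{RW}, respectively. We begin with two lemmas. The function in the first is the limiting Hilbert weight of $Y$.

\begin{lemma}
\label{weight}
There is a function $e:\RR_{\geq0}^q\to\RR_{\geq0}$ with the following properties.
\begin{enumerate}[\rm(1)]
\item $e$ is nondecreasing, and $e(c+c')\leq e(c)+e(c')$.
\item $e(c)\leq|c|$, and $e(c)\geq c(i)$ if $y_i$ does not vanish identically on $Y$.
\item If $t\geq0$ and $\{i:c(i)\geq t\}$ is free, then $e(c)\geq e((c-t)^+)+(r+1)t$.
\item $\sum_{v\in S}e(b_v)\leq r+1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $R=\bigoplus_uR_u$ be the homogeneous coordinate ring of $Y$ over $k$, and let $\rho(u)=\dim R_u$. For large $u$ this is a polynomial of degree $r$. A \emph{monomial basis} of $R_u$ is a set $B$ of $\rho(u)$ exponent vectors $\alpha$ such that the monomials $y^\alpha$ form a basis of $R_u$. For $u\geq1$, put
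\[
e_u(c)=\frac{r+1}{u\rho(u)}\max_B\sum_{\alpha\in B}\alpha\cdot c,
\]
where $B$ runs over the monomial bases of $R_u$. These functions vanish at $0$ and are $(r+1)$-Lipschitz in the sup norm. So a subsequence converges pointwise, and we let $e$ be its limit. Property (1) holds for each $e_u$, and hence for $e$.

(2) For any monomial basis $B$ and any $i$,
\[
\sum_{\alpha\in B}\alpha_i=\sum_{p=1}^u\#\{\alpha\in B:\alpha_i\geq p\}\leq\sum_{p=1}^u\dim y_i^pR_{u-p}\leq\sum_{p=1}^u\rho(u-p).
\]
The last sum is asymptotic to $u\rho(u)/(r+1)$, so $e(c)\leq|c|$. The first inequality is an equality if $B$ is built by extending monomial bases along the chain $y_i^uR_0\subset y_i^{u-1}R_1\subset\cdots\subset R_u$. The second is an equality if $y_i\neq0$ in the domain $R$. In that case $e(c)\geq c(i)$.

(3) Let $J=\{i:c(i)\geq t\}$ and $c'=(c-t)^+$. Then $c'$ is supported on $J$, and $c\geq c'+t1_J$. By the Nullstellensatz there is a $u_0$ such that the ideal of $R$ generated by the $y_i$, $i\in J$, contains every monomial of degree greater than $u_0$. Among the monomial bases that attain $e_u(c')$, choose $B$ with the largest total degree in the variables of $J$.

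We claim that each monomial of $B$ has degree at most $u_0$ in the other variables. If one does not, rewrite its factor in those variables as an element of the ideal. This expresses the monomial in $R_u$ as a linear combination of monomials with larger degree in the variables of $J$ and no smaller $c'$-weight. One of these can replace it in the basis, contrary to the choice of $B$.

Thus $\alpha\cdot c\geq\alpha\cdot c'+(u-u_0)t$ for all $\alpha\in B$. Hence $e_u(c)\geq e_u(c')+(r+1)(1-u_0/u)t$, and (3) follows.

(4) A basis of $R_u$ defines a morphism $\psi:Y\to\PP^{\rho(u)-1}$, and $h(\psi(Q))=uh(Q)+O(1)$ by \eqref{null}. For $v\in S$, let $B_v$ be a monomial basis that attains $e_u(b_v)$. Its monomials are the pullbacks of $\rho(u)$ independent linear forms $l_\alpha$, and by \eqref{null}
\[
\lambda_{l_\alpha,v}(\psi(Q))=\sum_{i:\,\alpha_i>0}\alpha_i\lambda_{y_i,v}(Q)+O(1).
\]
Since the sequence is generic, a hyperplane over $k$ contains $\psi(Q)$ for only finitely many of its terms. Apply Theorem \ref{sub} to $\psi(Q)$, divide by $h(Q)$ and pass to the limit. As $\epsilon$ is arbitrary, we get $\sum_v\sum_{\alpha\in B_v}\alpha\cdot b_v\leq u\rho(u)$. This says that $\sum_ve_u(b_v)\leq r+1$.
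\end{proof}

Define the \emph{excess} of $c$ to be $\Delta(c)=|c|-e(c)$. By (1) and (2) it is nonnegative and superadditive, and therefore nondecreasing. Also $\Delta(0)=0$.

\begin{lemma}
\label{excess}
Suppose that $c$ is supported in a free set $J$ of $m+1$ elements. Then
\[
\Delta(c)\leq\Delta((c-t)^+)+(m-r)t\qquad\text{for all }t\geq0.
\]
In particular, $\Delta(c)\leq(m-r)\max c$.
\end{lemma}

\begin{proof}
Let $c'=(c-t)^+$, so that $c\leq c'+t1_J$. Passing from $c'$ to $c'+t1_J$ increases $|\cdot|$ by $(m+1)t$, and by (3) it increases $e$ by at least $(r+1)t$. So $\Delta(c)\leq\Delta(c'+t1_J)\leq\Delta(c')+(m-r)t$. For the last statement, take $t=\max c$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{coord}]
Part (a) follows from (2) and (4). For (b), let $b_v'$ be $b_v$ with the coordinates outside $J_v$ set to zero. By Lemma \ref{excess},
\[
|b_v'|=e(b_v')+\Delta(b_v')\leq e(b_v)+(m-r)\max b_v.
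\]
Now sum over $v$, using (4) and (a).

For (c), set the coordinates of each $b_v$ outside $I$ to zero. This preserves \eqref{first} and (4). By (4), it is enough to prove that
\begin{equation}
\label{goal}
\sum_{v\in S}\Delta(b_v)\leq2(m-r).
\end{equation}
By \eqref{null}, the $\lambda_{y_i,v}(Q)$ with $i$ in a free set cannot all tend to infinity. So each $b_v$ has at most $m$ nonzero coordinates.

Let $s=\#S$, and let $a_1,a_2,\ldots$ be the list of the $b_v$, repeated with period $s$. Put $c_0=0$, and for $j\geq1$ put
\[
c_j=(c_{j-1}+a_j-t_j)^+,
\]
where $t_j$ is the $(m+1)$st largest of the coordinates of $c_{j-1}+a_j$ indexed by $I$. Each $c_j$ and each $a_j$ is supported on at most $m$ elements of $I$, so Lemma \ref{excess} applies to it. Write $T_j=t_1+\cdots+t_j$, with $T_0=0$. We make three estimates.

First, (3) and (1) give
\[
e(c_j)+(r+1)t_j\leq e(c_{j-1}+a_j)\leq e(c_{j-1})+e(a_j).
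\]
Summing gives $(r+1)T_j\leq e(a_1)+\cdots+e(a_j)$. By (4), each period contributes at most $r+1$ to the right side. Hence
\begin{equation}
\label{est1}
T_j\leq j/s+1.
\end{equation}

Second, fix $i$ and $j$, and let $l\leq j$ be the last index with $c_l(i)=0$. Then $c_p(i)=c_{p-1}(i)+a_p(i)-t_p$ for $l<p\leq j$. By \eqref{est1} and \eqref{first},
\[
c_j(i)+T_j=T_l+\sum_{p=l+1}^ja_p(i)\leq\Bigl(\frac ls+1\Bigr)+\Bigl(\frac{j-l}{s}+1\Bigr).
\]
Hence
\begin{equation}
\label{est2}
\max c_j+T_j\leq j/s+2.
\end{equation}

Third, $(x-t)^++(x'-t)^+\leq(x+x'-t)^+$ for all real $x,x',t\geq0$. So $(c_{j-1}-t_j)^++(a_j-t_j)^+\leq c_j$. Apply Lemma \ref{excess} to both $c_{j-1}$ and $a_j$. Since $\Delta$ is superadditive and nondecreasing,
\begin{equation}
\label{est3}
\begin{split}
\Delta(c_{j-1})+\Delta(a_j)&\leq\Delta((c_{j-1}-t_j)^+)+\Delta((a_j-t_j)^+)+2(m-r)t_j\\
&\leq\Delta(c_j)+2(m-r)t_j.
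\end{split}
\end{equation}

Now sum \eqref{est3} over the first $K$ periods. By Lemma \ref{excess}, \eqref{est1} and \eqref{est2},
\begin{align*}
K\sum_{v\in S}\Delta(b_v)&\leq\Delta(c_{Ks})+2(m-r)T_{Ks}\\
&\leq(m-r)\bigl((\max c_{Ks}+T_{Ks})+T_{Ks}\bigr)\leq(m-r)(2K+3).
\end{align*}
Dividing by $K$ and letting $K\to\infty$ proves \eqref{goal}.
\end{proof}

\section{Reduction from algebraic points to rational points}
\label{snorm}

In this section we write the symmetric power construction of \cite{RJW,Lev} in coordinates. Let $X\subset\PP^N$ be a projective variety over $k$ of dimension $n$, and let $f_1,\ldots,f_q$ be forms over $k$ of degree $d\geq1$. Call $J\subset\{1,\ldots,q\}$ \emph{$\delta$-free} if, for any $\delta$ points of $X(\kbar)$, some $f_i$ with $i\in J$ vanishes at none of them. For example, a set of $\delta m+1$ forms is $\delta$-free if no $m+1$ of them have a common zero on $X$.

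\begin{lemma}
\label{norm}
Suppose that a $\delta$-free set exists. Then every infinite set of points of $X(\kbar)$ of degree $\delta$ over $k$ contains a sequence of points $P$ for which the points
\[
\nu(P)=\bigl(N_{k(P)/k}f_1(P),\ldots,N_{k(P)/k}f_q(P)\bigr)\in\PP^{q-1}(k)
\]
form a generic sequence. Its closure $Y$ has dimension at most $\delta n$, and every $\delta$-free set is free. Moreover,
\[
b_v(i)=\lim\frac{m_{f_i,v}(P)}{d\,h(P)}
\]
whenever $f_i$ does not vanish on the whole sequence.
\end{lemma}

\begin{proof}
The forms $f_i(P_1)\cdots f_i(P_\delta)$ have no common zero on $X^\delta$, so they define a morphism $\phi:X^\delta\to\PP^{q-1}$. If $P_1,\ldots,P_\delta$ are the conjugates of $P$, then $\nu(P)=\phi(P_1,\ldots,P_\delta)$. By \eqref{conj} and the multihomogeneous form of \eqref{null},
\[
h(\nu(P))=\delta d\,h(P)+O(1),\qquad\lambda_{y_i,v}(\nu(P))=\delta\,m_{f_i,v}(P)+O(1).
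\]
By Northcott's theorem the points $\nu(P)$ have unbounded height, so they contain a generic sequence. The two formulas give $b_v(i)$. The other assertions hold because $Y\subset\phi(X^\delta)$.
\end{proof}

\section{A Schmidt theorem for hypersurfaces varying with the place}
\label{sgen}

\begin{proof}[Proof of Theorem \ref{gen}]
Since $C$ increases with $\delta$, it suffices to treat points of degree exactly $\delta$. After raising the defining forms to powers, we may assume that each $H_{i,v}$ is given by a form $f_{i,v}$ of one degree $d$.

For each $v$, extend the list $f_{0,v},\ldots,f_{m,v}$ to $\delta m+1$ linear combinations of these forms over $k$, in such a way that any $m+1$ of the coefficient vectors are independent. No $m+1$ of the resulting forms have a common zero on $X$, so they make up a $\delta$-free set $J_v$.

Suppose that infinitely many points violate the inequality. Apply Lemma \ref{norm} to these points and to the forms for all $v$ listed together. We obtain a generic sequence with $1\leq r\leq\delta n$ and $\sum_v\sum_{i\in J_v}b_v(i)\geq C+\epsilon$. By Theorem \ref{coord}(b), this sum is at most $(\delta m-r+1)(r+1)\leq C$, a contradiction.
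\end{proof}

\begin{remark}
Levin also allows effective Cartier divisors $D_{i,v}$ over $k$ that are numerically equivalent to multiples $d_{i,v}A$ of an ample divisor \cite[Theorem 5.2]{Lev}. His perturbation argument \cite[\S3]{Lev} extends Theorem \ref{gen} to this setting, as follows.

Scale so that every $d_{i,v}=1$. By the theorem of Matsusaka quoted there, there is a $u_0$ such that every divisor numerically equivalent to $uA$ with $u\geq u_0$ is very ample. For $u>u_0$, choose general $E_{i,v}\in|uA-(u-u_0)D_{i,v}|$. For fixed $v$, any $j$ of the $D_{i,v}$ meet in dimension at most $m-j$, because the others are ample. So the divisors $(u-u_0)D_{i,v}+E_{i,v}$ still have no common point. They are hyperplane sections for the embedding given by $uA$. Theorem \ref{gen} therefore gives the constant $Cu/(u-u_0)$, relative to $h_A$, outside $\bigcup E_{i,v}$. For $n+1$ general choices these unions have no common point, and $u$ may be taken arbitrarily large.

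Put $M=\delta m$. If $M\geq3$, then $C$ is at most Levin's constant $M(M-1)(\delta n+1)/(M+\delta n-2)$. Indeed, $(M-r+1)(M+r-2)\leq M(M-1)$, and $(r+1)/(M+r-2)$ is nondecreasing in $r$. If $M=2$, then $C=4$, as in \cite[Theorem 1.7]{Lev}, and the constructions of \cite[\S7]{Lev} show that no smaller value is possible.
\end{remark}

\section{Schmidt's theorem for points of bounded degree in projective space}
\label{smain}

\begin{proof}[Proof of Theorem \ref{main}]
If $q\leq\delta n$, both parts follow from $m_{H_i,S}\leq h+O(1)$ and Northcott's theorem. So assume that $q>\delta n$. Let $l_1,\ldots,l_q$ be linear forms defining the hyperplanes, and let $I=\{1,\ldots,q\}$. Every subset of $I$ with $\delta n+1$ elements is $\delta$-free.

(a) It suffices to treat points of degree exactly $\delta$. Suppose that infinitely many of them violate the inequality. Lemma \ref{norm} gives a generic sequence with $\sum_v\sum_{i\in I}b_v(i)\geq2\delta n+\epsilon$. But Theorem \ref{coord}(c), with $m=\delta n$, gives
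\begin{equation}
\label{total}
\sum_{v\in S}\sum_{i\in I}b_v(i)\leq2\delta n-r+1.
\end{equation}
Since $r\geq1$, this is a contradiction.

(b) Points of degree less than $\delta$ are covered by (a). For each line joining two vertices, append to $l_1,\ldots,l_q$ finitely many linear forms over $k$ that cut out the line. Call the enlarged list $\mathcal{L}$. There are at least two vertices, since $q>n$. So if $P\notin Z$ and $V_1,V_2$ are vertices, equal or not, then some $l\in\mathcal{L}$ vanishes at $V_1$ and $V_2$ but not at $P$.

Let $P\notin Z\cup\bigcup_iH_i$ have degree $\delta$ and conjugates $P_1,\ldots,P_\delta$. For $v\in S$, put
\[
\Lambda_v(P)=\max_{l\in\mathcal{L},\ l(P)\neq0}\ \sum_{j=1}^\delta\lambda_{l,v}(P_j).
\]
We claim that
\begin{equation}
\label{local}
\sum_{i\in I}\sum_{j=1}^\delta\lambda_{l_i,v}(P_j)\leq(\delta n-1)\Lambda_v(P)+O(1).
\end{equation}
For each $j$, let $I_j\subset I$ index the $n$ largest of the numbers $\lambda_{l_i,v}(P_j)$. The others are bounded, by general position and \eqref{null}. This leaves $\delta n$ terms on the left of \eqref{local}. Each is at most $\Lambda_v(P)+O(1)$, because the functions $\lambda_{l,v}$ are bounded below. It remains to find two of these terms whose sum obeys the same bound.

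Let $\mu_j=\min_{i\in I_j}\lambda_{l_i,v}(P_j)$, and let $V_j$ be the vertex $\bigcap_{i\in I_j}H_i$. Choose $l\in\mathcal{L}$ vanishing at $V_1$ and $V_2$ but not at $P$. For $j=1,2$, the form $l$ is a linear combination of the $l_i$, $i\in I_j$, with coefficients from a fixed finite set. So $\mu_j\leq\lambda_{l,v}(P_j)+O(1)$. Hence $\mu_1+\mu_2\leq\Lambda_v(P)+O(1)$, which proves \eqref{local}.

Now suppose that infinitely many such $P$ violate (b). Lemma \ref{norm}, applied to the list $\mathcal{L}$, gives a generic sequence with $\sum_v\sum_{i\in I}b_v(i)\geq2\delta n-1+\epsilon$. Inequality \eqref{total} holds for this sequence too, and it forces $r=1$. Divide \eqref{local} by $\delta h(P)$, pass to the limit and sum over $v$. By Theorem \ref{coord}(a),
\begin{equation}
\label{curve}
\sum_{v\in S}\sum_{i\in I}b_v(i)\leq(\delta n-1)\sum_{v\in S}\max b_v\leq2\delta n-2.
\end{equation}
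This contradiction completes the proof.
\end{proof}

Taking $\delta=n=2$ proves Theorem \ref{levin}, with exceptional set $Z\cup\bigcup_iL_i$. As in \cite{Lev}, one may drop from $Z$ the lines other than the $L_i$ that contain at most three vertices. On such a line, $\sum_iL_i$ restricts to a sum of distinct $k$-rational points plus at most three further points. Theorem \ref{main}(a) with $n=1$ then gives the constant $4+3=7$.

\section{Conjectures}

Levin \cite[\S7]{Lev} conjectures the constant $2\delta+n-1$ outside a proper Zariski-closed subset of $\PP^n$, and the constant $3\delta$ outside finitely many lines in $\PP^2$. We do not prove either conjecture. For quadratic points in the plane, the second predicts $6$ where we obtain $7$. Our argument gives $6$ when $r=1$, by \eqref{curve}, and when $r\geq3$, by \eqref{total}. So the only case left is that in which the points $\nu(P)$ form a generic sequence on a surface.

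\begin{thebibliography}{99}

\bibitem{ACH} P.~K. Agarwal, G.~Cormode, Z.~Huang, J.~M. Phillips, Z.~Wei, and K.~Yi, \emph{Mergeable summaries}, ACM Trans. Database Syst. \textbf{38} (2013), no.~4.

\bibitem{BG} E.~Bombieri and W.~Gubler, \emph{Heights in Diophantine geometry}, Cambridge University Press, 2006.

\bibitem{CZ} P.~Corvaja and U.~Zannier, \emph{On integral points on surfaces}, Ann. of Math. (2) \textbf{160} (2004), 705--726.

\bibitem{EF1} J.-H. Evertse and R.~G. Ferretti, \emph{Diophantine inequalities on projective varieties}, Int. Math. Res. Not. (2002), no.~25, 1295--1330.

\bibitem{EF2} J.-H. Evertse and R.~G. Ferretti, \emph{A generalization of the Subspace Theorem with polynomials of higher degree}, Diophantine approximation, Springer, 2008, pp.~175--198.

\bibitem{HL} G.~Heier and A.~Levin, \emph{A Schmidt--Nochka theorem for closed subschemes in subgeneral position}, arXiv:2308.11460.

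\bibitem{Lev} A.~Levin, \emph{On the Schmidt Subspace Theorem}, arXiv:1210.2983; published as \emph{On the Schmidt subspace theorem for algebraic points}, Duke Math. J. \textbf{163} (2014), 2841--2885. Numbering refers to the arXiv version.

\bibitem{MG} J.~Misra and D.~Gries, \emph{Finding repeated elements}, Sci. Comput. Programming \textbf{2} (1982), 143--152.

\bibitem{Quang} S.~D. Quang, \emph{A generalization of the subspace theorem for higher degree polynomials in subgeneral position}, arXiv:1710.07870.

\bibitem{Roth} K.~F. Roth, \emph{Rational approximations to algebraic numbers}, Mathematika \textbf{2} (1955), 1--20.

\bibitem{Ru} M.~Ru, \emph{Algebroid functions, Wirsing's theorem and their relations}, Math. Z. \textbf{233} (2000), 137--148.

\bibitem{RJW} M.~Ru and J.~T.-Y. Wang, \emph{Diophantine approximation with algebraic points of bounded degree}, J. Number Theory \textbf{81} (2000), 110--119.

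\bibitem{RW} M.~Ru and Z.~Wang, \emph{The Nochka--Cartan theorem for divisors on projective varieties}, arXiv:2612.27923.

\bibitem{RW2} M.~Ru and Z.~Wang, \emph{A birational approach to the Second Main Theorem}, arXiv:2612.29240.

\bibitem{Schl} H.~P. Schlickewei, \emph{The $\mathfrak{p}$-adic Thue--Siegel--Roth--Schmidt theorem}, Arch. Math. (Basel) \textbf{29} (1977), 267--270.

\bibitem{Schl2} H.~P. Schlickewei, \emph{Approximation of algebraic numbers}, Diophantine approximation (Cetraro, 2000), Lecture Notes in Math., vol.~1819, Springer, 2003, pp.~107--170.

\bibitem{Sch} W.~M. Schmidt, \emph{Norm form equations}, Ann. of Math. (2) \textbf{96} (1972), 526--551.

\bibitem{ST} X.~Song and T.~J. Tucker, \emph{Dirichlet's theorem, Vojta's inequality, and Vojta's conjecture}, Compositio Math. \textbf{116} (1999), 219--238.

\bibitem{Wir} E.~A. Wirsing, \emph{On approximations of algebraic numbers by algebraic numbers of bounded degree}, Proc. Sympos. Pure Math., vol.~20, Amer. Math. Soc., 1971, pp.~213--247.

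\bibitem{Zhao} G.~Zhao, \emph{A generalized Schmidt's subspace theorem for algebraic points of bounded degree}, arXiv:2502.08049.

\end{thebibliography}
\end{document}
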